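\documentclass[10pt,leqno]{article}
\usepackage{times,mathrsfs,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcounter{PAR}[section]
\renewcommand{\thePAR}{\thesection.\arabic{PAR}}
\newcommand{\PAR}{\par\addvspace{2ex}\noindent\refstepcounter{PAR}{\bf\thePAR.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rb}{\mathscr B}
\newcommand{\rc}{\mathscr C}
\newcommand{\rk}{\mathscr K}
\newcommand{\co}{\mathcal C_0}
\newcommand{\Cc}{\mathcal C_{\rm c}}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\se}{\sigma_{\rm ess}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Localizations at infinity and essential spectrum:\\
a proof by Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

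\begin{abstract}\noindent
We give a short proof of the theorem of Georgescu and Iftimovici which
describes the essential spectrum of an operator on a locally compact
abelian group through the limits at infinity of its translates. It rests
on one inequality, derived from Plancherel's theorem, which also shows
that neither normality nor a closure is needed in their formula.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This note is concerned with the theorem of V.\,Georgescu and
A.\,Iftimovici \cite{GI} on the essential spectrum of operators in
$L^2(X)$. Here $X$ is any abelian group which is locally compact and not
compact; no countability assumption is made. Our purpose is to derive
the theorem directly from the two conditions which define the class of
operators involved. Earlier proofs, and the ideas borrowed from them, are
discussed in Subsection \ref{ss:hist}.

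\PAR\label{ss:main}
Let $\rb$ and $\rk$ be the algebras of bounded and of compact operators
on $L^2(X)$. The dual group $X^*$ is written additively. For $x\in X$,
$k\in X^*$ and $T\in\rb$ we put
\[
(U_xf)(y)=f(x+y),\qquad (V_kf)(y)=k(y)f(y),\qquad x.T=U_xTU_x^*,
\]
and $\theta(Q)$ stands for multiplication by a function $\theta$. Let
$\rc$ be the $C^*$-algebra of all $T\in\rb$ such that
\begin{equation}\label{eq:C}
\lim_{k\to0}\|[T,V_k]\|=0,\qquad
\lim_{y\to0}\big(\|(U_y-1)T\|+\|(U_y-1)T^*\|\big)=0 .
\end{equation}
We write $\rc_s$ for $\rc$ with the topology of the seminorms
$\|T\theta(Q)\|+\|\theta(Q)T\|$, $\theta\in\co(X)$. Finally, $\delta X$
is the set of ultrafilters on $X$ which contain the complement of every
compact set. The next two statements are Theorems 1.1 and 1.2 of
\cite{GI}.

\begin{theorem}\label{th:1}
For $T\in\rc$ and $\vk\in\delta X$ the limit $\vk.T=\lim_{x\to\vk}x.T$
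exists in $\rc_s$. If $T$ is normal, then
\begin{equation}\label{eq:1}
\se(T)=\overline{\textstyle\bigcup_{\vk\in\delta X}\sigma(\vk.T)}.
\end{equation}
\end{theorem}

The $\vk.T$ are the \emph{localizations at infinity} of $T$. Unbounded
Hamiltonians enter through the notion of \emph{observable affiliated to
$\rc$}, by which one means a morphism ($*$-homomorphism)
$\vf\mapsto\vf(H)$ from $\co(\mathbb R)$ into $\rc$. This is the
functional calculus of a self-adjoint operator $H$, possibly not densely
defined, whose resolvent lies in $\rc$.

\begin{theorem}\label{th:2}
If $H$ is an observable affiliated to $\rc$ and $\vk\in\delta X$, there
is an observable $\vk.H$ affiliated to $\rc$ with
$\vf(\vk.H)=\lim_{x\to\vk}x.\vf(H)$ in $\rc_s$ for every
$\vf\in\co(\mathbb R)$, and
\begin{equation}\label{eq:2}
\se(H)=\overline{\textstyle\bigcup_{\vk\in\delta X}\sigma(\vk.H)}.
\end{equation}
\end{theorem}

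One more paragraph of proof gives the sharp form of these results.

\begin{theorem}\label{th:3}
We have $\se(T)=\bigcup_{\vk\in\delta X}\sigma(\vk.T)$ for every
$T\in\rc$, normal or not. The closure may also be omitted in
\eqref{eq:2}.
\end{theorem}

\PAR\label{ss:idea}
The difficulty is to estimate the norm of an operator $A\in\rc$ on a
large region of $X$ when one only knows how $A$ acts on the translates of
a fixed function. We do this with the inequality
\begin{equation}\label{eq:key}
\|Af\|\le 2\ve\|f\|+c\,\|\beta f\|,\qquad \beta(x)=\|(x.A)\rho\|,
\end{equation}
where the number $c$ and the function $\rho$ depend on $A$ and $\ve$ but
not on $f$.

The reason for it is easily seen when $X=\mathbb Z^n$. Take for $\beta(x)$
the norm of the $x$-th column of the matrix $A$. The mean of
$\|AV_kf\|^2$ over the torus $X^*$ is $\|\beta f\|^2$, by Parseval's
identity. But $\|AV_kf\|$ is almost equal to $\|Af\|$ for $k$ in a
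neighborhood of $0$ which is independent of $f$, and this neighborhood
has positive measure. On a general group one has only to insert a
mollifier.

\PAR\label{ss:hist}
We turn to the literature. For $X=\mathbb Z^n$, Theorem \ref{th:1} is
contained in the work of Rabinovich, Roch and Silbermann \cite{RRS},
which Roe \cite{Roe} extended to exact discrete groups. Last and Simon
\cite{LaS} treated Schr\"odinger, Jacobi and CMV operators by means of
partitions of unity. The proof in \cite{GI} identifies both $\rc$ and the
ideal of operators with vanishing localizations as crossed products. It
depends on Landstad's theorem \cite{Lad}, which occupies an appendix
there.

Georgescu later extended the theory to metric spaces with Property A
\cite{Ge1}, and gave in \cite[Section 2]{Ge2} a simplified proof for
$X=\mathbb R^d$. The latter is the simplest earlier proof we know, and
the closest to ours. It takes the existence of the limits from \cite{GI},
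where this comes from the crossed product structure. It then approximates
$A$ by averages $\int V_k^*AV_k\,\xi(k)\dd k$, shows that these belong to
$\rc$ and have finite range, and applies to them a compactness lemma for
finite range operators \cite[Lemma 3.8]{Ge1}. Fulsche and Hagger
\cite{FH1,FH2} work on arbitrary locally compact abelian groups, with
limits taken at the boundary of the phase space $X\times X^*$. Their
compactness criterion has a short proof once the operator convolutions
and the density and correspondence theorems of quantum harmonic analysis
are available. The proof below needs no crossed products, finite range
operators, partitions of unity or operator convolutions. In fact it never
uses a dense subset of $\rc$.

We do not claim the statement of Theorem \ref{th:3} as new. It is due to
Lindner and Seidel \cite{LiS} for $\mathbb Z^n$ and to Georgescu
\cite{Ge2} for $\mathbb R^d$. A version for discrete metric spaces is in
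\cite{SW}, and a phase space version for all $X$ in \cite{FH2}. The
method introduced in \cite{LiS} is to localize the lower norm of an
operator and to repeat this on a sequence of nested scales; see \cite{NP}
for an approach through representation theory. Here it suffices to add up
the estimates given by \eqref{eq:key} for a sequence of functions of the
operator.

Several ingredients are borrowed. The integrals $\int\|TV_kf\|^2\dd k$
occur in the appendix of \cite{GI}, following Landstad and Kato, and are
evaluated there for convolution operators (Lemma A.2). They serve in that
paper to reconstruct $T$ by Fourier inversion, whereas we only use the
positivity of the integrand. For discrete $X$, \eqref{eq:key} is a
quantitative form of the familiar fact that a positive matrix with zero
diagonal vanishes. Sets on which the entries of an operator are small
were used to study ideals by Chen and Wang \cite{CW}, and a qualitative
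counterpart of Lemma \ref{lm:key}, for one ultrafilter at a time, is
stated in \cite[Section 2]{Ge1}. The first step in Proposition
\ref{pr:lim} is the usual Riesz--Kolmogorov argument, and the passage
from Theorem \ref{th:ker} to Theorems \ref{th:1} and \ref{th:2} is that
of \cite{GI}. Our contribution is the inequality \eqref{eq:key} and the
use made of it.

\PAR
{\bf Plan of the paper.} Section \ref{s:prel} collects the elementary
facts we need. In Section \ref{s:loc} we construct the localizations,
prove \eqref{eq:key}, and deduce Theorems \ref{th:1} and \ref{th:2}.
Subsection \ref{ss:sharp} is needed only for Theorem \ref{th:3}.

\section{Preliminaries}\label{s:prel}

\PAR\label{ss:op}
From the theory of $C^*$-algebras we use the continuous functional
calculus and the fact that an injective unital morphism preserves spectra
\cite[Chapter 1]{Dix}. The set $\se(T)$ is the spectrum of the image of
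$T$ in $\rb/\rk$. For an observable $H$, the sets $\sigma(H)$ and
$\se(H)$ are the closed subsets of $\mathbb R$ such that, for
$\vf\in\co(\mathbb R)$,
\begin{equation}\label{eq:obs}
\vf(H)=0\iff\vf|_{\sigma(H)}=0,\qquad
\vf(H)\in\rk\iff\vf|_{\se(H)}=0 .
\end{equation}
If a bounded net $D_\alpha$ tends strongly to zero and $C\in\rk$, then
$\|D_\alpha C\|\to0$. In particular $\rk\subset\rc$, since the unitary
groups $U$ and $V$ are strongly continuous.

\PAR\label{ss:filt}
Every filter base is contained in an ultrafilter, and a map with values
in a compact space has a limit along every ultrafilter. Since $X$ is not
compact, $\delta X\neq\emptyset$.

\begin{lemma}\label{lm:cover}
Let $E_1,E_2,\dots$ be open subsets of $X$ such that each
$\vk\in\delta X$ contains at least one of them. Then
$X\setminus(E_1\cup\dots\cup E_n)$ is compact for some $n$.
\end{lemma}

\begin{proof}
Otherwise the sets $X\setminus(L\cup E_1\cup\dots\cup E_n)$, with $L$
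compact and $n\geq1$, are not empty and form a filter base. An
ultrafilter containing them belongs to $\delta X$ and contains no $E_j$.
\end{proof}

\PAR\label{ss:harm}
The Haar measures of $X$ and $X^*$ are normalized so that Plancherel's
theorem holds \cite[Chapter 4]{Fo}, and $|N|$ is the measure of a set
$N$. If $b:X\to L^2(X)$ is continuous and has compact support, then
\begin{equation}\label{eq:pl}
\int_{X^*}\Big\|\int_X k(x)\,b(x)\dd x\Big\|^2\dd k
=\int_X\|b(x)\|^2\dd x .
\end{equation}
Indeed, the range of $b$ is compact, so lies in a separable subspace, and
one sums the scalar identity over an orthonormal basis of this subspace.

A \emph{mollifier} is a function $\rho\in\Cc(X)$ with $\rho\ge0$ and
$\int\rho=1$. We always denote by $R=\int\rho(y)U_y^*\dd y$ (strong
integral) the operator of convolution by $\rho$. It is a contraction
which commutes with translations, and
\begin{equation}\label{eq:R}
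Rf=\int_X f(x)\,U_x^*\rho\dd x\qquad\text{if } f\in\Cc(X).
\end{equation}
For $\theta\in L^2\cap L^\infty$ the operators $R\theta(Q)$ and
$\theta(Q)R$ have square integrable kernels, so they are compact. By
uniform approximation they are also compact for $\theta\in\co(X)$.

\begin{lemma}\label{lm:moll}
If $T\in\rc$ and $\ve>0$, there is a mollifier such that
$\|T-RT\|\le\ve$ and $\|T-TR\|\le\ve$. Hence $T\ind_K(Q)\in\rk$ for each
compact $K\subset X$.
\end{lemma}

\begin{proof}
We have $T-RT=\int\rho(y)(1-U_{-y})T\dd y$ and
$(T-TR)^*=\int\rho(y)(1-U_y)T^*\dd y$. By \eqref{eq:C} it is enough to
take $\rho$ supported near $0$. Thus $T\ind_K(Q)$ is a norm limit of
compact operators $TR\ind_K(Q)$.
\end{proof}

\section{Localizations at infinity}\label{s:loc}

\PAR\label{ss:lim}
We begin with the existence of the limits. Let $\rc^+=\rc+\mathbb C1$, a
unital $C^*$-subalgebra of $\rb$. From $U_xV_k=k(x)V_kU_x$ and
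$U_xU_y=U_yU_x$ we get
\begin{equation}\label{eq:inv}
\|[x.T,V_k]\|=\|[T,V_k]\|,\qquad \|(U_y-1)\,x.T\|=\|(U_y-1)T\| .
\end{equation}

\begin{proposition}\label{pr:lim}
Let $\vk\in\delta X$. The strong limit $\vk.S=\lim_{x\to\vk}x.S$ exists
for every $S\in\rc^+$, and $S\mapsto\vk.S$ is a unital morphism which
vanishes on $\rk$. If $T\in\rc$, then $\vk.T\in\rc$ and $x.T\to\vk.T$ in
$\rc_s$. In particular,
\begin{equation}\label{eq:unit}
S-\vk.S\in\rc\qquad\text{for all } S\in\rc^+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $T\in\rc$, $\|f\|=1$ and $\ve>0$, and take $R$ as in Lemma
\ref{lm:moll}. Every vector $g=(x.T)f$, $x\in X$, satisfies
$\|g-Rg\|\le\ve$ and, by \eqref{eq:inv},
\[
\|(V_k-1)g\|\le\|[T,V_k]\|+\|T\|\,\|(V_k-1)f\|\le\ve
\]
for $k$ in a compact neighborhood $N$ of $0$ independent of $x$. The mean
$|N|^{-1}\int_NV_k\dd k$ is an operator $\eta(Q)$ with $|\eta|\le1$, and
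$\eta\in L^2(X)$ by Plancherel's theorem. So $\|g-\eta(Q)Rg\|\le2\ve$,
and $\eta(Q)R$ is compact. As $\ve$ is arbitrary, the bounded set
$\{(x.T)f\mid x\in X\}$ is relatively compact, and $(x.T)f$ converges
along $\vk$.

Since $x.1=1$, the strong limit exists on $\rc^+$. Strong limits of
bounded nets respect sums and products, and weak limits respect adjoints,
so we obtain a unital morphism. It vanishes on $\rk$ because
$U_x^*f\to0$ weakly as $x\to\infty$. A bound on norms passes to strong
limits, hence \eqref{eq:inv}, applied to $T$ and $T^*$, shows that
$\vk.T\in\rc$.

Finally, let $D_x=x.T-\vk.T$ and $\theta\in\co(X)$. The bound
$\|(x.T)(1-R)\|\le\ve$ also holds for $\vk.T$, so
\[
\|D_x\theta(Q)\|\le2\ve\sup|\theta|+\|D_xR\theta(Q)\| .
\]
The last term tends to zero along $\vk$ because $R\theta(Q)$ is compact.
Thus $\|D_x\theta(Q)\|\to0$, and the same result for $T^*$ gives
$\|\theta(Q)D_x\|\to0$.
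\end{proof}

\PAR\label{ss:key}
We come to the main point.

\begin{lemma}\label{lm:key}
Let $A\in\rc$ and $\ve>0$. There are a mollifier $\rho$ and a number
$c>0$ such that \eqref{eq:key} holds for all $f\in L^2(X)$. Consequently,
there is an open set $E\subset X$ such that $\|A\ind_E(Q)\|\le3\ve$ and
such that $E\in\vk$ for every $\vk\in\delta X$ with $\vk.A=0$.
\end{lemma}

\begin{proof}
Choose $\rho$ with $\|A-AR\|\le\ve$, and a compact neighborhood $N$ of
$0$ in $X^*$ on which $\|[A,V_k]\|\le\ve$. Put $c=|N|^{-1/2}$. The
function $\beta(x)=\|(x.A)\rho\|=\|AU_x^*\rho\|$ is bounded and
continuous, so we may assume $f\in\Cc(X)$. By \eqref{eq:R} we have
$ARV_kf=\int k(x)f(x)AU_x^*\rho\dd x$, hence \eqref{eq:pl} gives
\[
\int_{X^*}\|ARV_kf\|^2\dd k=\|\beta f\|^2 .
\]
Therefore $\|ARV_kf\|\le c\|\beta f\|$ for at least one $k\in N$. For
this $k$,
\[
\|Af\|=\|V_kAf\|\le\ve\|f\|+\|AV_kf\|
\le2\ve\|f\|+\|ARV_kf\|\le2\ve\|f\|+c\|\beta f\| .
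\]
Now let $E=\{x\mid c\beta(x)<\ve\}$. Replacing $f$ by $\ind_Ef$ in
\eqref{eq:key} we get $\|A\ind_E(Q)\|\le3\ve$. If $\vk.A=0$, then
$\beta(x)\to0$ along $\vk$, so $E\in\vk$.
\end{proof}

The algebraic form of the result, \cite[Theorem 5.11]{GI}, follows at
once. The product below is the $C^*$-algebra of bounded families.

\begin{theorem}\label{th:ker}
The kernel of the morphism $S\mapsto(\vk.S)_{\vk\in\delta X}$ from
$\rc^+$ into $\prod_{\vk\in\delta X}\rc^+$ is $\rk$.
\end{theorem}

\begin{proof}
We know that the kernel contains $\rk$. Let $\vk.A=0$ for all $\vk$. Then
$A\in\rc$ by \eqref{eq:unit}. The set $E$ of Lemma \ref{lm:key} belongs
to every $\vk\in\delta X$, so $K=X\setminus E$ is compact by Lemma
\ref{lm:cover}. Thus $A$ is within $3\ve$ of the compact operator
$A\ind_K(Q)$, and $\ve$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The limits exist by Proposition \ref{pr:lim}. By Theorem \ref{th:ker},
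the algebra $\rc^+/\rk$ is unitally embedded both in $\rb/\rk$ and in
$\prod_\vk\rc^+$. Hence, for any $T\in\rc$,
\begin{equation}\label{eq:unif}
\lambda\notin\se(T)\iff
\text{all $\vk.T-\lambda$ are invertible and }
\sup_\vk\|(\vk.T-\lambda)^{-1}\|<\infty .
\end{equation}
If $T$ is normal, so is $\vk.T$, and then
$\|(\vk.T-\lambda)^{-1}\|=1/{\rm dist}(\lambda,\sigma(\vk.T))$. This
gives \eqref{eq:1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Proposition \ref{pr:lim}, the formula $\vf(\vk.H)=\vk.\vf(H)$ defines
an observable with the required properties. By Theorem \ref{th:ker} and
\eqref{eq:obs}, a function $\vf\in\co(\mathbb R)$ vanishes on $\se(H)$ if
and only if it vanishes on every $\sigma(\vk.H)$. This is \eqref{eq:2}.
\end{proof}

\PAR\label{ss:sharp}
In Lemma \ref{lm:key} a single set $E$ serves for all the ultrafilters
which annihilate $A$. This allows us to drop the uniform bound from
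\eqref{eq:unif}.

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $S=T-\lambda$ and assume that every $\vk.S$ is invertible. In view of
\eqref{eq:unif}, we only have to show that $S$ is invertible modulo
$\rk$. For integers $j\ge1$ let $A_j=(1-jS^*S)_+\in\rc^+$, where
$t_+=\max(t,0)$. Unital morphisms commute with the functional calculus,
so
\[
\vk.A_j=0\qquad\text{as soon as } j\ge\|(\vk.S)^{-1}\|^2 .
\]
Using this for one $\vk$, together with \eqref{eq:unit}, we find $m\geq1$
such that $A_j\in\rc$ for all $j\ge m$. For these $j$, Lemma \ref{lm:key}
provides open sets $E_j$ with $\|A_j\ind_{E_j}(Q)\|\le2^{-j}$, and each
$\vk\in\delta X$ contains some $E_j$. By Lemma \ref{lm:cover}, there is
$n$ such that $E=E_m\cup\dots\cup E_n$ has compact complement $K$. Write
$E$ as a disjoint union of Borel sets $F_j\subset E_j$. Since
$A_n^2\le A_j^2$ for $j\le n$,
\[
\|A_n\ind_E(Q)\|\le\sum_{j=m}^n\|A_n\ind_{F_j}(Q)\|
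\le\sum_{j=m}^n\|A_j\ind_{E_j}(Q)\|<1 .
\]
So $1-A_n=\big(1-A_n\ind_E(Q)\big)-A_n\ind_K(Q)$ is an invertible
operator minus a compact one. On the other hand,
$1-A_n=\psi(S^*S)S^*S$ with $\psi(t)=n/\max(1,nt)$. Hence $S$ is left
invertible modulo $\rk$. The same argument applies to $S^*$, which proves
the first assertion.

For an observable $H$, apply this to $T=r(H)$ with $r(t)=(t+i)^{-1}$. By
the spectral mapping theorem, a real number $\lambda$ belongs to $\se(H)$
if and only if $r(\lambda)\in\se(T)$, and to $\sigma(\vk.H)$ if and only
if $r(\lambda)\in\sigma(\vk.T)$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{RRS}

\bibitem[CW]{CW} X.\,Chen, Q.\,Wang, Ideal structure of uniform Roe
algebras of coarse spaces, \emph{J. Funct. Anal.} {\bf 216} (2004),
191--211.

\bibitem[Dix]{Dix} J.\,Dixmier, \emph{$C^*$-algebras}, North-Holland,
1977.

\bibitem[Fo]{Fo} G.\,B.\,Folland, \emph{A course in abstract harmonic
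analysis}, CRC Press, 1995.

\bibitem[FH1]{FH1} R.\,Fulsche, R.\,Hagger, Band-dominated and
Fourier-band-dominated operators on locally compact abelian groups,
arXiv:2504.17442.

\bibitem[FH2]{FH2} R.\,Fulsche, R.\,Hagger, Fredholm operators on abelian
phase spaces, arXiv:2511.18175.

\bibitem[Ge1]{Ge1} V.\,Georgescu, On the structure of the essential
spectrum of elliptic operators on metric spaces, \emph{J. Funct. Anal.}
{\bf 260} (2011), 1734--1765; arXiv:1003.3454.

\bibitem[Ge2]{Ge2} V.\,Georgescu, On the essential spectrum of elliptic
differential operators, \emph{J. Math. Anal. Appl.} {\bf 468} (2018),
839--864; arXiv:1705.00379.

\bibitem[GI]{GI} V.\,Georgescu, A.\,Iftimovici, Localizations at infinity
and essential spectrum of quantum Hamiltonians: I. General theory,
\emph{Rev. Math. Phys.} {\bf 18} (2006), 417--483; arXiv:math-ph/0506051.

\bibitem[Lad]{Lad} M.\,B.\,Landstad, Duality theory for covariant
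systems, \emph{Trans. Amer. Math. Soc.} {\bf 248} (1979), 223--267.

\bibitem[LaS]{LaS} Y.\,Last, B.\,Simon, The essential spectrum of
Schr\"odinger, Jacobi, and CMV operators, \emph{J. Anal. Math.} {\bf 98}
(2006), 183--220; arXiv:math/0503391.

\bibitem[LiS]{LiS} M.\,Lindner, M.\,Seidel, An affirmative answer to a
core issue on limit operators, \emph{J. Funct. Anal.} {\bf 267} (2014),
901--917; arXiv:1401.1300.

\bibitem[NP]{NP} V.\,Nistor, N.\,Prudhon, Exhausting families of
representations and spectra of pseudodifferential operators,
arXiv:1411.7921.

\bibitem[RRS]{RRS} V.\,S.\,Rabinovich, S.\,Roch, B.\,Silbermann, Fredholm
theory and finite section method for band-dominated operators,
\emph{Integral Equations Operator Theory} {\bf 30} (1998), 452--495.

\bibitem[Roe]{Roe} J.\,Roe, Band-dominated Fredholm operators on discrete
groups, \emph{Integral Equations Operator Theory} {\bf 51} (2005),
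411--416.

\bibitem[SW]{SW} J.\,\v{S}pakula, R.\,Willett, A metric approach to limit
operators, \emph{Trans. Amer. Math. Soc.} {\bf 369} (2017), 263--308;
arXiv:1408.0678.

\end{thebibliography}
\end{document}
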